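\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\N{\mathrm{N}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\ff{\mathfrak{f}}
\def\fm{\mathfrak{m}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\Gal{\mathrm{Gal}}

\begin{document}

\title{Non-vanishing modulo $p$ of Dirichlet $L$-values \\ beyond the square root of the modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta$ be a fixed Dirichlet character. For every large modulus $N$ prime to that of $\theta$, and every prime $p \nmid N\varphi(N)$, we show that $L(\theta\chi,0)$ is a $p$-adic unit for at least $c\,\varphi(N)N^{-1/3}$ characters $\chi$ modulo $N$. The constant $c>0$ does not depend on $p$. This raises the exponent $1/2$ of Burungale and Sun to $2/3$. The proof shows that many dilates of a Bernoulli step function are linearly independent over an arbitrary field. We deduce that the Iwasawa invariants $\mu$ and $\lambda$ vanish for the same order of twists of the $p$-adic zeta function of any totally real Galois $p$-extension of $\Q$, and on $\gg p^{2/3}$ branches of the $p$-adic $L$-function of a fixed nontrivial Dirichlet character.
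\end{abstract}

\tableofcontents

\section*{Introduction}

Let $p$ be a prime. We regard $\overline{\Q}$ as a subfield of both $\C$ and $\overline{\Q}_p$, and write $\fm$ for the maximal ideal of the valuation ring of $\overline{\Q}_p$. Let $\eta$ be a ray class character of a totally real field $F$. Deligne--Ribet \cite{DR} and Cassou-Nogu\`es \cite{CN} proved that $L(\eta,0)$ becomes $p$-integral after smoothing at an auxiliary prime, and Charollois and Dasgupta \cite{CD} derived this from an integral form of Sczech's cocycle. The next question is how often these integers are nonzero modulo $\fm$. The answer governs the $p$-parts of class groups and the Iwasawa invariants of $p$-adic $L$-functions.

For $F=\Q$ the question is settled when the conductor runs through the powers of one prime. Ferrero and Washington \cite{FW} proved that $\mu=0$. Washington \cite{Wa1} proved that almost all values of the appropriate parity are $p$-adic units in a cyclotomic $\Z_\ell$-tower with $\ell\ne p$. Sinnott \cite{Si1,Si3} found algebraic proofs of both theorems.

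Much less is known for a general modulus $N$, even a prime one. If Frobenius at $p$ has long orbits on the characters modulo $N$, then one unit value produces many others, but the orbits can be short. The best bound known to us for all $N$ with $p\nmid N\varphi(N)$ is due to Burungale and Sun \cite{BS}. Using the homology of modular curves, they obtain about $N^{1/2}$ characters whose $L$-value is a unit.

\bigskip

Our main result passes the square root. Let $\theta$ be a Dirichlet character modulo $M$, not necessarily primitive. If $\chi$ is a character whose conductor $f_\chi$ is prime to $M$, we write $\theta\chi$ for the product of $\theta$ with the primitive character inducing $\chi$. It is a character modulo $Mf_\chi$. Thus $L(\theta\chi,s)$ has no Euler factors at the primes dividing $M$.

\begin{ithm}\label{t:main}
For each $M\ge1$ there are constants $c>0$ and $N_0$ with the following property. Let $\theta$ be a character modulo $M$, let $N\ge N_0$ be prime to $M$, and let $p$ be a prime not dividing $\varphi(N)$. If $\theta$ is principal, assume also that $p\nmid N$. Then $L(\theta\chi,0)$ is a $p$-adic unit for at least
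\[ c\,\frac{\varphi(N)}{N^{1/3}} \]
nonprincipal characters $\chi$ modulo $N$.
\end{ithm}

For prime $N$ this gives $\gg N^{2/3}$ characters. The constants are independent of $p$ and of the embedding of $\overline{\Q}$ into $\overline{\Q}_p$.

Theorem~\ref{t:main} has the following consequences for $p$-adic $L$-functions. Let $\omega$ be the Teichm\"uller character. We call a $p$-adic $L$-function a \emph{unit} if it is given by an invertible element of the Iwasawa algebra, that is, if $\mu=\lambda=0$.

\begin{ithm}\label{t:iwasawa}
\textup{(a)} Let $p$ be odd, and let $F/\Q$ be a totally real Galois extension of $p$-power degree and discriminant $d_F$. There are $c>0$ and $N_0$, depending on $F$ and $p$, such that the following holds for every $N\ge N_0$ prime to $pd_F$ with $p\nmid\varphi(N)$. For at least $c\,\varphi(N)N^{-1/3}$ odd characters $\chi$ modulo $N$, the Deligne--Ribet $p$-adic $L$-function of $(\chi\omega)\circ\N_{F/\Q}$ is a unit.

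\textup{(b)} Let $\theta$ be a primitive character of conductor $M>1$. There is $c>0$, depending only on $M$, such that for every sufficiently large $p$, at least $c\,p^{2/3}$ of the branches $L_p(\theta\omega^i,s)$, $i\in\Z/(p-1)\Z$, are units.
\end{ithm}

These results fall short of the main problems in the subject. We do not obtain a positive proportion of characters. Nor do we prove that $\mu=0$ for a given character of a general totally real field: Theorem~\ref{t:iwasawa}(a) reaches non-abelian fields only through a congruence with the case $F=\Q$. For modular forms, Geng--Zhai \cite{GZ} and Pa\c{s}ol--\c{T}urca\c{s} \cite{PT} have recently proved vanishing results for $\mu$ at large $p$ by comparing $p$ with the complex size of an algebraic integer. Our argument uses no such comparison, so it applies to a fixed $p$ and to each prime above $p$ separately.

\bigskip

We now describe the method. In dimension one, the cocycle of \cite{CD} reduces to the first Bernoulli function. Its twist by $\theta$ differs by an affine function from the step function
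\[ H(\alpha)=\sum_{1\le n\le M\alpha}\theta(n)\in\Z[\theta],\qquad \alpha\ge0. \]
Counting unit $L$-values amounts to bounding from below the dimension, modulo $\fm$, of the span of the dilates
\[ H_r\colon\{0,1,\dots,N\}\longrightarrow\Z[\theta],\qquad H_r(x)=H(rx/N). \]
The key result is the following.

\begin{ithm}\label{t:indep}
Let $k$ be a field with a ring homomorphism $\Z[\theta]\to k$, and let $N,V,W$ be positive integers. Let $\cV$ be the set of squarefree integers $v$ with $1\le v\le V$ that are prime to $M$ and nonzero in $k$. Suppose that
\begin{equation}\label{e:conditions}
6MVW\le N\qquad\text{and}\qquad W\le\sum_{v\in\cV}\varphi(v).
\end{equation}
Then the $W$ functions $H_r$, $2W\le r<3W$, are linearly independent over $k$.
\end{ithm}

The functions $H(r\alpha)$ with $r$ of size $W$ have about $W^2$ discontinuities in $[0,1]$. The sample points $x/N$ can separate these from one another only when $W\ll N^{1/2}$. However, the discontinuities are not evenly spread. Next to a rational number $j/v$ of small denominator there is an isolated cluster of them, and the $r$ that contribute to this cluster form a single residue class modulo $v$. Two sample points enclose the cluster as soon as $v\ll N/W$.

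A linear relation $\sum c_rH_r=0$ therefore forces the polynomial $\sum c_rt^{r-2W}$ to vanish at $\gg(N/W)^2$ roots of unity. Its degree is less than $W$, and this is the source of the exponent $2/3$. Isolating the jumps of a Bernoulli function is the basic device of \cite{FW}, and comparing a degree with a number of roots of unity is in the spirit of \cite{Si1,Si3}. The additional step here is to isolate whole clusters of jumps.

Section~\ref{s:step} expresses $L$-values in terms of $H$. Section~\ref{s:indep} proves Theorem~\ref{t:indep}. Theorems~\ref{t:main} and~\ref{t:iwasawa} are deduced in Sections~\ref{s:modp} and~\ref{s:padic}.

\section{Step functions and $L$-values}\label{s:step}

\subsection{The twisted Bernoulli function}

Write $\{\alpha\}$ for the fractional part of $\alpha\in\R$, and define
\[ \Phi(\alpha)=-\sum_{a=1}^{M}\theta(a)\left(\left\{\alpha-\frac aM\right\}-\frac12\right),\qquad \sigma=\sum_{a=1}^M\theta(a). \]
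The function $\Phi$ has period $1$. We have $\sigma=\varphi(M)$ if $\theta$ is principal, and $\sigma=0$ otherwise.

\begin{lemma}\label{l:step}
For $\alpha\ge0$ we have $\Phi(\alpha)-\Phi(0)=H(\alpha)-\sigma\alpha$.
\end{lemma}

\begin{proof}
The left side equals
\[ -\sigma\alpha+\sum_{a=1}^M\theta(a)\left(\left\lfloor\alpha-\frac aM\right\rfloor-\left\lfloor-\frac aM\right\rfloor\right). \]
The expression in parentheses counts the integers $n\equiv a\pmod M$ with $0<n\le M\alpha$.
\end{proof}

\subsection{Values at $s=0$}

We use the classical formula
\begin{equation}\label{e:classical}
L(\psi,0)=-\sum_{n\in(\Z/m\Z)^*}\psi(n)\left(\left\{\frac nm\right\}-\frac12\right),
\end{equation}
valid for every character $\psi$ modulo $m>1$, primitive or not (see \cite[Chapter 4]{Wa2}).

\begin{lemma}\label{l:value}
Let $d>1$ be prime to $M$, and let $\chi$ be a character modulo $d$. Then
\[ \sum_{y\in(\Z/d\Z)^*}\chi(y)\,\Phi\left(\frac yd\right)=\chi(M)^{-1}\theta(-d)^{-1}L(\theta\chi,0)\prod_{\ell\mid d}\bigl(1-(\theta\chi)(\ell)\bigr), \]
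where $\ell$ runs over primes.
\end{lemma}

\begin{proof}
The map $(y,a)\mapsto n=My-ad$ is a bijection from $(\Z/d\Z)^*\times(\Z/M\Z)^*$ to $(\Z/Md\Z)^*$. It satisfies
\[ \frac yd-\frac aM=\frac n{Md},\qquad \chi(n)=\chi(M)\chi(y),\qquad\theta(n)=\theta(-d)\theta(a). \]
Insert the definition of $\Phi$ and apply (\ref{e:classical}) to the character modulo $Md$ induced by $\theta\chi$. The $L$-function of that character is $L(\theta\chi,s)$ with the Euler factors at the primes dividing $d$ removed.
\end{proof}

\section{Linear independence of dilates}\label{s:indep}

\subsection{Sampling near a rational point}

\begin{lemma}\label{l:sample}
Suppose that $6MVW\le N$. Let $1\le v\le V$ be prime to $M$, and let $0\le j<v$. Put
\[ x_0=\left\lceil\frac{Nj}{v}\right\rceil,\qquad x_1=\left\lceil N\left(\frac jv+\frac1{2MvW}\right)\right\rceil. \]
Then $0\le x_0\le x_1\le N$, and for every integer $r$ with $2W\le r<3W$ we have
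\[ H_r(x_1)-H_r(x_0)=\begin{cases}\theta(v)^{-1}&\text{if }Mjr\equiv-1\pmod v,\\0&\text{otherwise.}\end{cases} \]
\end{lemma}

\begin{proof}
We have $x_1\le N$ because $j/v+1/(2MvW)<1$. Write $x_i/N=j/v+\beta_i$, so that
\[ 0\le\beta_0<\frac1N,\qquad\frac1{2MvW}\le\beta_1<\frac1{2MvW}+\frac1N. \]
Since $Mvr/N<3MVW/N\le1/2$ and $1\le r/(2W)<3/2$, it follows that
\[ 0\le Mvr\beta_0<1,\qquad 1\le Mvr\beta_1<2. \]
Hence for $i=0,1$,
\[ \left\lfloor\frac{Mrx_i}{N}\right\rfloor=\left\lfloor\frac{Mjr+Mvr\beta_i}{v}\right\rfloor=\left\lfloor\frac{Mjr+i}{v}\right\rfloor. \]
The sums defining $H_r(x_0)$ and $H_r(x_1)$ therefore have the same terms unless $v$ divides $Mjr+1$. In that case the second sum has one more term, indexed by $n=(Mjr+1)/v$. Since $vn\equiv1\pmod M$, this term is $\theta(v)^{-1}$.
\end{proof}

\subsection{Periodic functions}

Lemma~\ref{l:sample} detects only the invertible residue classes. For squarefree moduli these suffice.

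\begin{lemma}\label{l:periodic}
Let $v$ be squarefree and let $k$ be a field. Every function $\Z\to k$ of period $v$ is a linear combination of the characteristic functions of the classes $b+d\Z$ with $d\mid v$ and $(b,d)=1$.
\end{lemma}

\begin{proof}
If $\ell$ is prime, the functions on $\Z/\ell\Z$ are spanned by the constant function $1$ and the characteristic functions of the nonzero classes. By the Chinese remainder theorem, the functions on $\Z/v\Z$ are spanned by products of such functions, one for each prime $\ell\mid v$. Each product has the required form.
\end{proof}

\subsection{Proof of Theorem~\ref{t:indep}}

\begin{proof}[Proof of Theorem~\ref{t:indep}]
We may assume that $k$ is algebraically closed. Suppose that $\sum_r c_rH_r=0$ with $c_r\in k$, where $r$ runs over $2W\le r<3W$.

Let $v\in\cV$ and let $b$ be prime to $v$. Choose $0\le j<v$ with $Mjb\equiv-1\pmod v$. Evaluate the relation at the points $x_0$ and $x_1$ of Lemma~\ref{l:sample} and subtract. Since $\theta(v)$ is a root of unity, its image in $k$ is nonzero, and we obtain
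\[ \sum_{r\equiv b\ (\mathrm{mod}\ v)}c_r=0. \]

The set $\cV$ is closed under taking divisors. By Lemma~\ref{l:periodic}, it follows that $\sum_rc_rg(r)=0$ for every function $g\colon\Z\to k$ with a period in $\cV$. Take $g(r)=\zeta^{r-2W}$, where $\zeta\in k$ is a root of unity whose order lies in $\cV$. We find that
\[ P(t)=\sum_rc_r\,t^{r-2W} \]
vanishes at every such $\zeta$.

Each $v\in\cV$ is nonzero in $k$, so $k$ contains $\varphi(v)$ roots of unity of exact order $v$. Thus $P$ has at least $\sum_{v\in\cV}\varphi(v)\ge W$ distinct roots. Its degree is less than $W$, so $P=0$.
\end{proof}

\subsection{Choice of parameters}

\begin{lemma}\label{l:parameters}
There are $c_1>0$ and $N_1$, depending only on $M$, such that for every $N\ge N_1$ and every field $k$, the conditions \textup{(\ref{e:conditions})} hold for some $V$ and some $W\ge c_1N^{2/3}$.
\end{lemma}

\begin{proof}
For $m\ge1$, let $D_m(V)$ be the sum of $\varphi(v)$ over the squarefree $v\le V$ prime to $m$. These integers have positive density, and $\sum_{V/2<v\le V}1/\varphi(v)$ is bounded. The Cauchy--Schwarz inequality, applied to those lying in $(V/2,V]$, gives a constant $\kappa_m>0$ with $D_m(V)\ge\kappa_mV^2$ for all large $V$.

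The sum in (\ref{e:conditions}) is $D_M(V)$ if $k$ has characteristic $0$, and $D_{Mp}(V)$ if $k$ has characteristic $p$. The multiples of $p$ contribute at most $V^2/p$ to $D_M(V)$. For $p\ge2/\kappa_M$ we therefore have $D_{Mp}(V)\ge\kappa_MV^2/2$ once $V$ is large in terms of $M$. Only finitely many primes $p$ remain. Hence there are $0<\kappa\le1$ and $V_0$, depending only on $M$, such that
\[ \sum_{v\in\cV}\varphi(v)\ge\kappa V^2\qquad\text{for all }V\ge V_0\text{ and all }k. \]
Take $V=\lfloor(N/6M)^{1/3}\rfloor$ and $W=\lfloor\kappa V^2\rfloor$. Then $6MVW\le6MV^3\le N$, and the lemma follows.
\end{proof}

\begin{remark}
The proof uses only that every interval of length $1/N$ contains a sample point. Consecutive Farey fractions of order $R$ with denominators $v,v'$ are at distance $1/(vv')$ and satisfy $v+v'>R$. Hence only $O((N/R)^2)$ Farey intervals have length at least $1/N$. This suggests that an exponent larger than $2/3$ will need a different idea.
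\end{remark}

\section{Non-vanishing modulo $p$}\label{s:modp}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $k=\overline{\F}_p$ be the residue field of $\fm$, and put $G=(\Z/N\Z)^*$. By hypothesis, either $\sigma=0$ or $p\nmid N$, so $\sigma/N$ is $p$-integral. Lemma~\ref{l:step} shows that $\Phi(x/N)-\Phi(0)$ is $p$-integral for every integer $x$. For $r\in G$ we may therefore define
\[ h_r\colon\{0,1,\dots,N\}\longrightarrow k,\qquad h_r(x)=\Phi(rx/N)-\Phi(0)\bmod\fm. \]
Let $\cH$ be the $k$-span of these functions.

We first bound $\dim\cH$ from below. Choose $W\ge c_1N^{2/3}$ as in Lemma~\ref{l:parameters}, and let $S$ be the set of integers in $[2W,3W)$ that are prime to $N$. If $\nu(N)$ denotes the number of prime divisors of $N$, inclusion--exclusion gives
\begin{equation}\label{e:S}
\#S\ge W\,\frac{\varphi(N)}{N}-2^{\nu(N)}.
\end{equation}
For $r\in S$, Lemma~\ref{l:step} gives $H_r(x)\equiv h_r(x)+r\sigma x/N\pmod{\fm}$. The reductions of these $H_r$ thus lie in the span of $\cH$ and the single function $x\mapsto x$. They are linearly independent by Theorem~\ref{t:indep}, so $\dim\cH\ge\#S-1$.

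Since $p\nmid\#G$, the space $\cH$ is also spanned by the functions
\[ h_\chi=\sum_{r\in G}\chi(r)h_r, \]
where $\chi$ runs over the characters of $G$. Consequently $h_\chi\ne0$ for at least $\#S-2$ nonprincipal characters $\chi$.

We claim that $L(\theta\chi,0)$ is a $p$-adic unit for each of them. Since $\chi$ is nonprincipal, replacing $\Phi$ by $\Phi-\Phi(0)$ does not change the sum in Lemma~\ref{l:value}. That lemma with $d=f_\chi$ shows that $L(\theta\chi,0)$ is $p$-integral.

Now choose $x$ with $h_\chi(x)\ne0$, and write $x/N=y/d$ in lowest terms. Then
\[ \Sigma=\sum_{r\in G}\chi(r)\,\Phi(ry/d) \]
is a $p$-adic unit. The value $\Phi(ry/d)$ depends only on $r$ modulo $d$. As $\Sigma\neq0$, the character $\chi$ must factor through $(\Z/d\Z)^*$, and in particular $d>1$. Hence
\[ \Sigma=\frac{\varphi(N)}{\varphi(d)}\,\chi(y)^{-1}\sum_{z\in(\Z/d\Z)^*}\chi(z)\,\Phi(z/d), \]
where $\chi$ is now viewed as a character modulo $d$. By Lemma~\ref{l:value}, $\Sigma$ is the product of $L(\theta\chi,0)$ and an algebraic integer. This proves the claim.

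Finally, both $2^{\nu(N)}$ and $N/\varphi(N)$ are $O_\epsilon(N^\epsilon)$ for every $\epsilon>0$. By (\ref{e:S}),
\[ \#S-2\ge\frac{c_1}{2}\,\varphi(N)N^{-1/3} \]
once $N$ is large in terms of $M$.
\end{proof}

\begin{remark}
Take $M=1$, $N\ge N_0$ and $p\nmid N\varphi(N)$. By Stickelberger's theorem, $L(\chi,0)$ annihilates the $\chi^{-1}$-component of the $p$-class group of $\Q(\mu_N)$ for each odd $\chi$ (see \cite[Chapter 6]{Wa2}). Theorem~\ref{t:main} therefore shows that at least $c\,\varphi(N)N^{-1/3}$ of the odd components vanish.
\end{remark}

\section{$p$-adic $L$-functions}\label{s:padic}

\subsection{A congruence}

Let $F$ be a totally real field and let $\ff$ be an integral ideal of $F$ divisible by all primes above $p$. Let $G_\ff$ be the narrow ray class group modulo $\ff$, and let $\fc$ be an ideal of prime norm $\ell$ that is prime to $\ff$. The integrality theorem of Deligne--Ribet and Cassou-Nogu\`es, in the form \cite[Theorem 1]{CD}, states that the partial zeta functions satisfy
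\[ \zeta_{\ff,\fc}(\fa,0):=\zeta_\ff(\fa\fc,0)-\ell\,\zeta_\ff(\fa,0)\in\Z[1/\ell]. \]
For a character $\eta$ of $G_\ff$, let $L_\ff(\eta,s)$ be its $L$-function with the Euler factors at $\ff$ removed. Then
\begin{equation}\label{e:smoothed}
(1-\eta(\fc)\ell)\,L_\ff(\eta,0)=\sum_{\fa\in G_\ff}\eta(\fa\fc)\,\zeta_{\ff,\fc}(\fa,0).
\end{equation}
The following standard consequence underlies Sinnott's proof of Kida's formula \cite{Si2}.

\begin{lemma}\label{l:congruence}
Suppose that the order of $\eta\cdot(\omega\circ\N_{F/\Q})$ is not a power of $p$, and let $\psi$ be a character of $G_\ff$ of $p$-power order. Then $L_\ff(\eta,0)$ and $L_\ff(\eta\psi,0)$ are $p$-integral and congruent modulo $\fm$.
\end{lemma}

\begin{proof}
By the Chebotarev density theorem we may choose $\fc$ with $\eta(\fc)\ell\not\equiv1\pmod\fm$. Since $\psi\equiv1\pmod\fm$, the lemma follows from (\ref{e:smoothed}) applied to $\eta$ and to $\eta\psi$.
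\end{proof}

We also recall the following from \cite{DR,CN}. If $\eta$ is totally odd and satisfies the hypothesis of Lemma~\ref{l:congruence}, then the $p$-adic $L$-function of $\eta\omega$ is given by a power series with $p$-integral coefficients. Its value at $s=0$ is $L^*(\eta,0)$, where the star indicates that the Euler factors above $p$ are removed. The $p$-adic $L$-function is therefore a unit exactly when $L^*(\eta,0)$ is a $p$-adic unit.

\subsection{Proof of Theorem~\ref{t:iwasawa}}

\begin{proof}[Proof of Theorem~\ref{t:iwasawa}]
(a) Let $M$ be the product of the primes dividing $pd_F$, and let $\theta$ be the principal character modulo $M$. Let $\chi$ be one of the characters supplied by Theorem~\ref{t:main}. It is odd, because it is nonprincipal and $L(\theta\chi,0)\ne0$.

Choose a tower $\Q=F_0\subset F_1\subset\dots\subset F_a=F$ in which each step is cyclic of degree $p$, and put $\chi_i=\chi\circ\N_{F_i/\Q}$. The character $\chi\omega$ has order prime to $p$, and it is nontrivial because it is ramified at $p$. Both properties persist over each $F_i$, whose degree is a power of $p$. So every $\chi_i$ satisfies the hypothesis of Lemma~\ref{l:congruence}.

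Write $L_T$ for $L$-functions with the Euler factors removed at all primes dividing $Mf_\chi$. We show by induction on $i$ that $L_T(\chi_i,0)$ is a $p$-adic unit. For $i=0$ this number is $L(\theta\chi,0)$. For the inductive step we have
\[ L_T(\chi_{i+1},0)=\prod_{\psi}L_T(\chi_i\psi,0), \]
where $\psi$ runs over the characters of $\Gal(F_{i+1}/F_i)$. Apply Lemma~\ref{l:congruence} over $F_i$, with $\ff$ generated by a sufficiently large power of $Mf_\chi$. Each factor on the right is congruent to $L_T(\chi_i,0)$, and so is a unit.

Finally, $L^*(\chi_a,0)$ is $p$-integral, and $L_T(\chi_a,0)$ is its product with an algebraic integer. Hence $L^*(\chi_a,0)$ is a $p$-adic unit, as required.

(b) Apply Theorem~\ref{t:main} with $N=p$. This is allowed for large $p$, since $\theta$ is nonprincipal and $p\nmid\varphi(p)$. We obtain $\gg p^{2/3}$ classes $i\not\equiv0\pmod{p-1}$ for which $L(\theta\omega^i,0)$ is a $p$-adic unit. For these $i$ the character $\theta\omega^i$ is odd and ramified at $p$, so
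\[ L_p(\theta\omega^{i+1},0)=L(\theta\omega^i,0). \]
When $p>M$, the character $\theta\omega^{i+1}$ is nontrivial of order prime to $p$. Therefore $L_p(\theta\omega^{i+1},s)$ is a unit.
\end{proof}

\begin{thebibliography}{Wa2}

\bibitem[BS]{BS} A.~Burungale and H.-S.~Sun, \emph{Quantitative non-vanishing of Dirichlet $L$-values modulo $p$}, Math.\ Ann.\ \textbf{378} (2020).

\bibitem[CN]{CN} Pi.~Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent.\ Math.\ \textbf{51} (1979), 29--59.

\bibitem[CD]{CD} P.~Charollois and S.~Dasgupta, \emph{Integral Eisenstein cocycles on $\mathbf{GL}_n$, I: Sczech's cocycle and $p$-adic $L$-functions of totally real fields}, Camb.\ J.\ Math.\ \textbf{2} (2014), 49--90.

\bibitem[DR]{DR} P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent.\ Math.\ \textbf{59} (1980), 227--286.

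\bibitem[FW]{FW} B.~Ferrero and L.~Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann.\ of Math.\ \textbf{109} (1979), 377--395.

\bibitem[GZ]{GZ} Geng and Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.

\bibitem[PT]{PT} V.~Pa\c{s}ol and G.~C.~\c{T}urca\c{s}, \emph{Cyclotomic Iwasawa invariants of newforms and Greenberg's conjecture}, arXiv:2612.43980.

\bibitem[Si1]{Si1} W.~Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent.\ Math.\ \textbf{75} (1984), 273--282.

\bibitem[Si2]{Si2} W.~Sinnott, \emph{On $p$-adic $L$-functions and the Riemann--Hurwitz genus formula}, Compositio Math.\ \textbf{53} (1984), 3--17.

\bibitem[Si3]{Si3} W.~Sinnott, \emph{On a theorem of L.~Washington}, Ast\'erisque \textbf{147--148} (1987), 209--224.

\bibitem[Wa1]{Wa1} L.~Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent.\ Math.\ \textbf{49} (1978), 87--97.

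\bibitem[Wa2]{Wa2} L.~Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Graduate Texts in Math.\ 83, Springer, 1997.

\end{thebibliography}

\end{document}
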